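# Rational arcs of optimal order detect all asymptotic critical values of a real polynomial map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias, Tanabé and Tibăr proved that, for a polynomial map $f:\mathbb R^n\to\mathbb R^p$ of degree at most $d$, the values reached by an explicit space of rational arcs lie between the nontrivial $\rho$-bifurcation set $NS_\infty(f)$ and the set $K_\infty(f)$ of asymptotic critical values. They left open whether all of $K_\infty(f)$ is reached. We prove that it is, for all $d\ge2$ and all $n>p\ge 2$ outside six small pairs $(n,p)$. In every dimension, arcs of pole order at most $(12d)^{n-1}$ reach exactly $K_\infty(f)$, and the exponent $n-1$ is optimal. For $d\ge3$, the pole order needed to reach $NS_\infty(f)$ is $d^{p-1}(d-1)^{n-p}$, up to a factor that is polynomial in $n$ when $p$ is fixed.

## 1. Introduction

Throughout, $n>p\ge1$, $d\ge2$, and $f:\mathbb R^n\to\mathbb R^p$ is a polynomial map whose components have degree at most $d$. Consider limits $c=\lim f(x^\nu)\in\mathbb R^p$ with $\|x^\nu\|\to\infty$.

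* $K_\infty(f)$ is the set of such limits for which $\|x^\nu\|\,\|Df(x^\nu)^Ty^\nu\|\to0$ for some unit vectors $y^\nu\in\mathbb R^p$.
* For $a\in\mathbb R^n$, $NS_a(f)$ is the set of such limits for which each $x^\nu$ is a regular point of $f$ and $x^\nu-a\in\operatorname{Im}Df(x^\nu)^T$. Put $NS_\infty(f)=\bigcap_a NS_a(f)$.

Every bifurcation value at infinity lies in $K_\infty(f)$. Those which are not limits of $f$ along unbounded sequences of critical points lie in $NS_\infty(f)$. In particular, all bifurcation values of a submersion lie in $NS_\infty(f)$ [DTT, §2].

For a series in descending powers of a variable, or a vector of such series, $\deg$ denotes the largest exponent that occurs, and $\deg 0=-\infty$. For $s\ge1$, consider the real arcs
$$x(t)=\sum_{-ds\le i\le s}a_it^i\in\mathbb R^n,\qquad y(t)=\sum_{-ds\le i\le0}b_it^i\in\mathbb R^p$$
that satisfy
$$\deg x>0,\qquad \|b_0\|=1,\qquad \deg f(x)\le0,\qquad \deg x+\deg\big(Df(x)^Ty\big)<0. \tag{1}$$
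Let $A_s(f)$ be the set of limits $\lim_{t\to\infty}f(x(t))$ along these arcs. Clearly $A_s(f)\subset A_{s+1}(f)\subset K_\infty(f)$.

### Known results

The main theorem of Dias, Tanabé and Tibăr [DTT, Theorem 3.5] is
$$NS_\infty(f)\subset A_{s_0}(f)\subset K_\infty(f),\qquad s_0=[p(d-1)+1]^{n-p}\,[p(d-1)(n-p)+2]^{p-1}. \tag{2}$$
In their notation $A_{s_0}(f)=\alpha_0(\mathrm{Arc}_\infty(f))$. Their paper concerns $p>1$ and ends with the problem of whether the second inclusion is an equality. The case $p=1$ of (2), where $s_0=d^{n-1}$, is due to Dias and Tibăr [DT].

For $p=1$, Jelonek and Kurdyka [JK] reach all of $K_\infty(f)$ with pole order $(d+1)^n(d^n+2)^{n-1}$. Over $\mathbb C$ they need only $d^{n-1}$. Basu and Roy [BR] improved the underlying real curve selection lemma, obtaining curves of degree $O(d)^{4k+3}$ in $k$ variables. In the present problem $k\ge n$, so this exponent exceeds $4n$.

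Related work bounds the degree of the complex asymptotic critical set [BFS] and constructs arcs from Newton polyhedra [TG]. I know of no earlier bound of order $d^{n-1}$ for reaching the whole real set $K_\infty(f)$, and of no matching lower bound.

### New results

For integers $N,k,j\ge0$ and $0\le l\le N$, put
$$\beta(N,k;j,l)=d^{\,l}(d-1)^{N-l}\sum_{i=0}^k\binom ki\binom N{j-i}\binom{N-l+i}{k}.$$
Define
$$S=\max_{0\le l\le p,\ \ 0\le j\le n+p-2}\beta(n-1,p-1;j,l),\qquad \Delta=d^{\,p-1}(d-1)^{n-p}.$$

**Theorem A (exact detection).** We have $A_s(f)=K_\infty(f)$ for every $s\ge S$. Moreover $S\le(12d)^{n-1}$.

**Theorem B (equality in (2)).** Let $p\ge2$ and
$$(n,p)\notin\{(3,2),(4,2),(4,3),(5,4),(6,5),(7,6)\}.$$
Then $S\le s_0$, and hence $\alpha_0(\mathrm{Arc}_\infty(f))=K_\infty(f)$. For the six listed pairs, $A_{4s_0}(f)=K_\infty(f)$.

The gain can be large. When $p\sim n/2$, the ratio $s_0/d^{n-1}$ grows faster than any exponential in $n$, whereas $S/d^{n-1}\le12^{n-1}$.

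**Theorem C (shorter arcs for bifurcation values).** We have $NS_\infty(f)\subset A_{s_1}(f)$, where
$$s_1=\binom{n+p-1}{p-1}\binom{n+p-1}{p}\,\Delta .$$

**Theorem D (lower bound).** For all $n>p\ge1$ and $d\ge3$, there is a polynomial submersion $f:\mathbb R^n\to\mathbb R^p$ of degree $d$ such that $0$ is a bifurcation value of $f$, and $0\in A_s(f)$ implies
$$s\ge\frac{d-2}{d-1}\,\Delta\quad(n-p\text{ odd}),\qquad s\ge\frac{d-2}{2(d-1)}\,\Delta\quad(n-p\text{ even}).$$

Let $s_K$ and $s_{NS}$ be the least $s$ for which $A_s(f)$ contains $K_\infty(f)$, respectively $NS_\infty(f)$, for every $f$ with given $n,p,d$. For $d\ge3$ the theorems give
$$\Delta/4\le s_{NS}\le s_K\le(12d)^{n-1},\qquad s_{NS}\le(n+p)^{2p-1}\Delta .$$
So for fixed $n$, both numbers have exact order $d^{n-1}$. For fixed $p$ and $d$, the exponential growth rate of $s_{NS}$ in $n$ is exactly $d-1$, while (2) gives $p(d-1)+1$. For $p=1$ and even $n$, Theorem D shows that the bound $d^{n-1}$ of [DT] is asymptotically sharp as $d\to\infty$.

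I do not decide whether $A_{s_0}(f)=K_\infty(f)$ always holds for the six listed pairs, or for $p=1$.

### Method

We regard an arc as a point over the field of Puiseux series and find a good one by the critical point method [BPR]. We minimize a sum of absolute values, which avoids the doubling of degrees caused by a sum of squares. Kollár [K] uses a polyhedral norm in a similar way for Łojasiewicz exponents. Since the covector $y$ enters linearly, a multihomogeneous count shows that it costs no additional power of $d$.

From now on we write
$$N=n-1,\qquad q=p-1,\qquad e=d-1.$$

## 2. Puiseux points of small ramification

Let
$$\mathcal L=\mathbb R((r^{-1})),\qquad \mathcal R=\bigcup_{m\ge1}\mathbb R((r^{-1/m})),\qquad \mathcal C=\mathcal R[\sqrt{-1}].$$
The field $\mathcal R$ is real closed, with $r$ positive and larger than every real number. The field $\mathcal C$ is algebraically closed. A vector $z$ over $\mathcal R$ is *bounded* if $\deg z\le0$ and *small* if $\deg z<0$. Its *ramification index* $\operatorname{ram}(z)$ is the least $m$ such that all its coordinates lie in $\mathbb R((r^{-1/m}))$.

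We use three standard facts.

**Transfer** [BCR]. The following hold over $\mathcal R$: a polynomial map is open near a point where it is a submersion; the Lagrange multiplier rule is valid; and a continuous semialgebraic function attains its minimum on a nonempty closed semialgebraic subset of a box.

**Curve selection** [BCR]. Let $X\subset\mathbb R^n\times\mathbb R^k$ be semialgebraic, and let $\psi$ be a semialgebraic map on $X$. Suppose that $x_n\to+\infty$ and $\psi\to0$ along a sequence in $X$. Then the same holds along a semialgebraic path in $X$ with $x_n(r)=r$. To see this, select a curve in the image of $(1/x_n,\psi)$, lift it semialgebraically, and reparametrize. The Puiseux expansion of the path is a point over $\mathcal R$, and it may be differentiated termwise.

**Multihomogeneous Bézout theorem** [MS]. Consider a square polynomial system over an algebraically closed field of characteristic $0$, with three groups of variables of sizes $N,k,j$. Suppose the $i$-th equation has degrees at most $(a_i,b_i,c_i)$ in these groups. Then the number of isolated solutions is at most the coefficient of $U^NW^k\Lambda^j$ in $\prod_i(a_iU+b_iW+c_i\Lambda)$.

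**Lemma 1.** Let $z=(u,w)$, with $u=(u_1,\dots,u_N)$ and $w=(w_1,\dots,w_k)$. Let $g_1,\dots,g_m\in\mathcal L[z]$ be divided into two kinds:

* those of the first kind have degree at most $e$ in $u$ and at most $1$ in $w$;
* those of the second kind, $L$ in number, depend only on $u$ and have degree at most $d$.

Let $z^*\in\mathcal R^{N+k}$ be bounded, with all $g_i(z^*)$ small. Suppose, for some $h\ge0$, that $g_1,\dots,g_h$ are of the first kind, vanish at $z^*$, and have linearly independent differentials there.

Then there is a bounded $z\in\mathcal R^{N+k}$ such that all $g_i(z)$ are small and
$$\operatorname{ram}(z)\le\beta(N,k;j,l)$$
for some $j,l$ with $0\le l\le\min(L,N)$ and $h+l\le j\le N+k$.

*Proof.* Put $M=N+k$, and let $z^0\in\mathbb R^M$ be the constant term of $z^*$. Append the $M$ polynomials $z_i-z_i^0$ to the list, and continue to write $m$ for its length. The new polynomials are of the first kind because $e\ge1$, and they are small at $z^*$.

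*Step 1: generic levels.* The set
$$\Omega=\{z\in\mathcal R^M:\ |g_i(z)-g_i(z^*)|<1/r\ \text{ for all } i\}$$
is an open neighbourhood of $z^*$. Its image under $(g_1,\dots,g_h)$ contains a neighbourhood of $0$ in $\mathcal R^h$. Hence it contains $r^{-\kappa}\mathbb R^h$ for some integer $\kappa\ge1$.

The set $r^{-\kappa}\mathbb R^m$ is Zariski dense in $\mathcal C^m$. By the algebraic Sard theorem, we can choose $\varepsilon\in r^{-\kappa}\mathbb R^m$ so that, for every $I\subset\{1,\dots,m\}$, the differentials $dg_i$ $(i\in I)$ are independent at every point of
$$Z_I=\{z\in\mathcal C^M:\ g_i(z)=\varepsilon_i\ \text{ for } i\in I\}.$$
Thus $Z_I$ is empty or smooth of dimension $M-|I|$. By the choice of $\kappa$, there is $z'\in\Omega$ with $g_i(z')=\varepsilon_i$ for $i\le h$. All $g_i(z')$ are small.

*Step 2: a generic linear form.* For each $I$ and each choice of signs $\sigma_i=\pm1$ $(i\notin I)$, consider the morphism
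$$Z_I\times\mathcal C^I\to\mathcal C^M,\qquad (z,\lambda)\mapsto-\sum_{i\notin I}\sigma_i\nabla g_i(z)-\sum_{i\in I}\lambda_i\nabla g_i(z).$$
Its source is empty or has dimension $M$, so its general fibre is finite. We can therefore choose a linear form $\ell$, with coefficients in $r^{-1}\mathbb R$, such that each of the finitely many systems
$$g_i(z)=\varepsilon_i\quad(i\in I),\qquad \nabla\ell+\sum_{i\notin I}\sigma_i\nabla g_i(z)+\sum_{i\in I}\lambda_i\nabla g_i(z)=0 \tag{3}$$
has finitely many solutions over $\mathcal C$. These systems have coefficients in $\mathcal L$.

*Step 3: minimization.* Let $z$ minimize
$$\Psi=\ell+\sum_{i=1}^m|g_i-\varepsilon_i|$$
on the set
$$X=\{z\in\mathcal R^M:\ \max_i|z_i-z_i^0|\le1,\ \ g_i(z)=\varepsilon_i\ \text{ for } i\le h\},$$
which contains $z'$. Then
$$0\le\sum_i|g_i(z)-\varepsilon_i|\le\Psi(z')-\ell(z),$$
and the right-hand side is small. So all $g_i(z)$ are small. In particular $z-z^0$ is small, so $z$ is bounded and lies in the interior of the box.

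Let $I=\{i:g_i(z)=\varepsilon_i\}$, which contains $\{1,\dots,h\}$. For $i\notin I$, let $\sigma_i$ be the sign of $g_i(z)-\varepsilon_i$. Then $z$ is a local minimum of $\ell+\sum_{i\notin I}\sigma_ig_i$ on $Z_I\cap\mathcal R^M$. By Step 1 and the Lagrange rule, $(z,\lambda)$ solves (3) for some $\lambda\in\mathcal R^I$.

Put $j=|I|$, and let $l$ be the number of indices in $I$ of the second kind. Then $l\le L$ and $h+l\le j$. Independence of the differentials gives $j\le M$ and $l\le N$.

*Step 4: counting conjugates.* Let $\nu=\operatorname{ram}(z,\lambda)$. The substitutions $r^{1/\nu}\mapsto\zeta r^{1/\nu}$, for $\zeta^\nu=1$, are automorphisms of $\mathbb C((r^{-1/\nu}))$ fixing $\mathcal L$. By minimality of $\nu$, only the identity among them fixes $(z,\lambda)$. So (3) has at least $\nu\ge\operatorname{ram}(z)$ solutions, and by Step 2 all solutions are isolated.

In the groups $(u,w,\lambda)$, the equations of (3) have the following degree bounds.

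| Equations | Number | Degrees |
|---|---|---|
| constraints of the second kind | $l$ | $(d,0,0)$ |
| constraints of the first kind | $j-l$ | $(e,1,0)$ |
| $w$-derivatives | $k$ | $(e,0,1)$ |
| $u$-derivatives | $N$ | $(e,1,1)$ |

Hence $\nu$ is at most the coefficient of $U^NW^k\Lambda^j$ in
$$(dU)^l(eU+W)^{j-l}(eU+\Lambda)^k(eU+W+\Lambda)^N .$$
The coefficient of $\Lambda^j$ in this product is
$$(dU)^l\sum_i\binom ki\binom N{j-i}(eU)^{k-i}(eU+W)^{N-l+i}.$$
The coefficient of $U^NW^k$ in the last expression is $\beta(N,k;j,l)$. ∎

## 3. Proofs of Theorems A and C

Conditions (1) are compatible with translations of the source and with signed permutations of the coordinates in the source and target. We use these changes freely. Write
$$v=(u_1,\dots,u_N,1),\qquad y=(y_1,\dots,y_q,1),$$
$$F(u)=f(rv),\qquad G(u,y)=r\,Df(rv)^Ty .$$
The $p$ components of $F$ have degree at most $d$ in $u$. The $n$ components of $G$ have degree at most $e$ in $u$ and at most $1$ in $(y_1,\dots,y_q)$. All their coefficients lie in $\mathcal L$.

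The next lemma is the truncation argument of [JK] and [DTT].

**Lemma 2.** Let $c\in\mathbb R^p$. Suppose that $(u,y)$ is a bounded point over $\mathcal R$ with $\operatorname{ram}(u,y)\le s$, and that $F(u)-c$ and $G(u,y)$ are small. Then $c\in A_s(f)$.

*Proof.* Let $m=\operatorname{ram}(u,y)$, substitute $r=t^m$, and put $x=t^mv$. Then $x$ and $y$ are real Laurent series in $1/t$, with $\deg x=m\le s$ and $\deg y=0$. The series $f_j(x)-c_j$ and $x_i\,(Df(x)^Ty)_j=v_iG_j$ have negative degree. This remains true after we divide $y$ by the norm of its constant term.

Delete from $x$ and $y$ all terms with exponent below $-ds$. A real polynomial in $(x,y)$ of degree at most $d+1$ then changes by a linear combination of products. Each product consists of one deleted tail and at most $d$ factors of degree at most $s$. So the change has negative degree.

This applies to $f_j(x)-c_j$ and to $x_i\,(Df(x)^Ty)_j$. Hence the truncated arc satisfies (1), and $f$ tends to $c$ along it. ∎

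### Proof of Theorem A

Let $c\in K_\infty(f)$, and take sequences $x^\nu,y^\nu$ as in the definition. After passing to a subsequence, applying signed permutations and rescaling $y^\nu$, we may assume that
$$x^\nu_n=\max_i|x^\nu_i|,\qquad y^\nu_p=1=\max_j|y^\nu_j|.$$
Apply curve selection on the set defined by these conditions, with $\psi=(f(x)-c,\ x_nDf(x)^Ty)$. Writing $x(r)=rv$, we get a bounded point $(u^*,y^*)$ over $\mathcal R$ at which $F-c$ and $G$ are small.

Apply Lemma 1 to the components of $G$ (first kind) and of $F-c$ (second kind), with $w=(y_1,\dots,y_q)$, $L=p$ and $h=0$. It gives another such point with ramification index at most $S$. By Lemma 2, $c\in A_s(f)$ for every $s\ge S$.

The estimate $S\le(12d)^{n-1}$ is proved in (7) below. ∎

### Proof of Theorem C

Consider the map
$$\Theta:\mathbb R^n\times\mathbb R^p\to\mathbb R^n,\qquad \Theta(x,\eta)=x-Df(x)^T\eta .$$
By Sard's theorem it has a regular value $a$. After translating the source, we may assume that $a=0$. It suffices to prove that $NS_0(f)\subset A_{s_1}(f)$.

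Let $c\in NS_0(f)$. There is a sequence in $\Theta^{-1}(0)$ along which $\|x\|\to\infty$ and $f(x)\to c$. After signed permutations, curve selection gives a path $(x(r),\eta(r))$ in $\Theta^{-1}(0)$ with
$$x_n=r=\max_i|x_i|,\qquad |\eta_p|=\max_j|\eta_j|,\qquad f(x(r))\to c .$$
Here $\eta_p\ne0$, because $x\ne0$. Put
$$v=x/r,\qquad y=\eta/\eta_p,\qquad \mu=r^2/\eta_p .$$
Then $v$ and $y$ are bounded. The point $z^*=(u,y_1,\dots,y_q,\mu)$ is a zero of the $n$ components of
$$E=G(u,y)-\mu v .$$

*The element $\mu$ is small.* The operator $r\,\frac{d}{dr}$ sends bounded series to small ones. Hence
$$\Big\langle y,\ r\frac{d}{dr}f(x(r))\Big\rangle=\langle G,\dot x\rangle=\mu\,\langle v,\ v+r\dot v\rangle$$
is small. The last scalar product has degree $0$, because $v$ is bounded, $\|v\|\ge1$, and $r\dot v$ is small. So $\mu$ is small.

*The differentials of $E_1,\dots,E_n$ are independent at $z^*$.* The matrix $D\Theta$ has rank $n$ along the path. Differentiate $\Theta(x(r),\eta(r))=0$ and use $\dot x_n=1$. This shows that the $x_n$-column of $D\Theta$ is a combination of the other columns. So $\Theta$ has rank $n$ with respect to $(x_1,\dots,x_N,\eta)$.

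For fixed $r$ and $\mu\ne0$, we have the identity
$$E=-\frac{\mu}{r}\,\Theta\big(rv,\ r^2y/\mu\big).$$
The map $(u,y_1,\dots,y_q,\mu)\mapsto(ru,\,r^2y/\mu)$ has invertible differential. Since $\Theta$ vanishes at the point in question, $DE(z^*)$ has rank $n$.

Now apply Lemma 1 to $E_1,\dots,E_n,\mu$ (first kind) and the components of $F-c$ (second kind), with $w=(y_1,\dots,y_q,\mu)$, $k=p$ and $h=n$. At the resulting bounded point, $F-c$ and $G=E+\mu v$ are small. Its ramification index is at most $\beta(N,p;j,l)$, where $n+l\le j\le n+p-1$. In particular $l\le p-1$. By Vandermonde's identity,
$$\beta(N,p;j,l)\le d^{\,l}e^{N-l}\binom{N+p}{j}\binom{N+p}{p}\le\Delta\binom{n+p-1}{n}\binom{n+p-1}{p}=s_1 .$$
The second inequality uses $j\ge n\ge(N+p)/2$. Lemma 2 completes the proof. ∎

## 4. Proof of Theorem D

Here $e\ge2$. Let $m$ be the even number in $\{n-p,\ n-p+1\}$. Put $x_0=1$ and
$$g=g_m=\sum_{i=0}^{m-1}x_i^e\,x_{i+1}=x_1+x_1^ex_2+\dots+x_{m-1}^ex_m .$$
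For $m=e=2$ this is Broughton's polynomial [B]. Define $f$ as follows.

* If $n-p$ is odd, the variables are $x_1,\dots,x_m,z_1,\dots,z_q$. Put $z_0=x_m$ and $f_1=g$.
* If $n-p$ is even, the variables are $x_1,\dots,x_m,z_0,\dots,z_q$. Put $W=z_0-x_m^{\lfloor d/2\rfloor}$ and $f_1=g+W^2$.

In both cases put $f_{j+1}=z_j-z_{j-1}^d$ for $1\le j\le q$. There are $n$ variables, and $f$ has degree $d$.

**The map $f$ is a submersion.** A triangular polynomial automorphism of $\mathbb R^n$ turns $f$ into $P_m\times\mathrm{id}_{\mathbb R^q}$. Here $P_m=g_m$ in the first case, and $P_m=g_m+W^2$ in the second, with $W$ an independent variable. We have
$$\partial_ig=x_{i-1}^e+e\,x_i^{e-1}x_{i+1}\quad(1\le i<m),\qquad \partial_mg=x_{m-1}^e. \tag{4}$$
At a critical point of $g$ we would get successively $x_{m-1}=0$, $x_{m-2}=0$, …, $x_0=0$. This contradicts $x_0=1$.

**Zero is a bifurcation value.** Let $\chi_m(c)$ be the Euler characteristic with compact supports of $P_m^{-1}(c)$. We let $P_0$ be the zero function on a point in the first case, and $W^2$ on $\mathbb R$ in the second.

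The part of $P_m^{-1}(c)$ where $x_{m-1}\ne0$ is a graph over a set independent of $c$, since one can solve for $x_m$. The part where $x_{m-1}=0$ is $P_{m-2}^{-1}(c)\times\mathbb R$. By additivity, for all $c<0$,
$$\chi_m(0)-\chi_m(c)=(-1)^{m/2}\big(\chi_0(0)-\chi_0(c)\big)=(-1)^{m/2}.$$
So $f^{-1}(0)$ is not homeomorphic to $f^{-1}(c,0,\dots,0)$ for any $c<0$.

**Reduction to $g$.** Take an arc satisfying (1) along which $f\to0$. Let $\sigma\le s$ be its pole order, and write its covector as $(y_1,\eta_1,\dots,\eta_q)$. Every component of $Df^Ty$ has degree less than $-\sigma$.

Put $\zeta_j=\max(0,\deg z_j)\le\sigma$. Since $f_{j+1}\to0$, we have $\zeta_j=d\zeta_{j-1}$ for $1\le j\le q$.

If $q\ge1$, the $z_q$-component of $Df^Ty$ is $\eta_q$. For $1\le j<q$, the $z_j$-component is $\eta_j-d\,z_j^e\eta_{j+1}$. Descending induction gives $\deg\eta_j<-\zeta_j$ for $1\le j\le q$. Hence all $\eta_j\to0$, and so $\deg y_1=0$. We also get $z_0^e\eta_1\to0$, where we set $\eta_1=0$ if $q=0$.

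When $n-p$ is even, the $z_0$-component is $2y_1W-d\,z_0^e\eta_1$, so $W\to0$. In both cases, the $x_i$-component for $i<m$ is $y_1\partial_ig$. We conclude that
$$g\to0,\qquad \deg\partial_ig<-\sigma\quad(1\le i<m). \tag{5}$$

**The pole order.** Put $M_i=x_i^ex_{i+1}$ and $\alpha_i=\deg x_i$. By (5),
$$x_i\partial_ig=M_{i-1}+eM_i\to0\qquad(1\le i<m).$$
Thus $g=M_0\sum_{i=0}^{m-1}(-1/e)^i+o(1)$. The sum is nonzero, so all $M_i\to0$.

We claim that, for each $1\le i<m$, the two terms of $\partial_ig$ in (4) are nonzero and have the same degree.

First let $i$ be odd, and suppose that $\alpha_{i-1}\ge0$. Since $M_{i-1}\to0$, we have $\alpha_i<0$. The term $x_{i-1}^e$ does not tend to $0$, whereas $\partial_ig$ does. So the claim holds for $i$, and
$$\alpha_{i+1}=e\,\alpha_{i-1}+(e-1)|\alpha_i|>0 .$$
Since $\alpha_0=0$, induction proves the claim and this formula for all odd $i<m$.

Now let $i$ be even, with $2\le i\le m-2$. The formula gives
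$$\sigma\ge\alpha_{i+2}\ge e\,\alpha_i\ge e\,|\alpha_{i-1}| .$$
Hence $\deg x_{i-1}^e\ge-\sigma>\deg\partial_ig$, which proves the claim for $i$.

By the claim, all the $M_i$ have the same degree, namely $\alpha_1\le-1$. That is, $\alpha_{i+1}=\alpha_1-e\,\alpha_i$. Since $m$ is even,
$$\alpha_m=|\alpha_1|\,\frac{e^m-1}{e+1}\ge(e-1)e^{m-2}.$$
If $n-p$ is odd, then $\zeta_0=\alpha_m$ and $m=n-p+1$. If $n-p$ is even, then $\zeta_0=\lfloor d/2\rfloor\alpha_m\ge e\alpha_m/2$ and $m=n-p$. In each case, the inequality $s\ge\zeta_q=d^q\zeta_0$ gives the stated bound. ∎

## 5. Estimates for $S$ and proof of Theorem B

Put $B_N=\binom N{\lfloor N/2\rfloor}$, so that $B_{N+1}\le2B_N$. We use the Delannoy numbers
$$\delta(m,q)=\sum_i\binom qi\binom{m+i}{q}=\sum_i2^i\binom mi\binom qi .$$
Both sums are the coefficient of $X^q$ in $(1+X)^m(2+X)^q$. The second shows that $\delta$ is symmetric and nondecreasing in each argument. For $m\ge0$,
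$$1+\frac q{m+1}\le\frac{\delta(m+1,q)}{\delta(m,q)}\le1+\frac{2q}{m+1}. \tag{6}$$
The lower bound holds term by term in the first sum. For the upper bound, the second sum gives
$$H=\sum_m\delta(m,q)X^m=\frac{(1+X)^q}{(1-X)^{q+1}},\qquad (1-X^2)H'=(2q+1+X)H.$$
Comparing coefficients, with $\delta(-1,q)=0$, we get
$$(m+1)\delta(m+1,q)=(2q+1)\delta(m,q)+m\,\delta(m-1,q)\le(m+1+2q)\,\delta(m,q).$$

Replacing $\binom N{j-i}$ by $B_N$ in the definition of $\beta$ gives
$$S\le T:=B_N\max_{0\le l\le p}\delta(N-l,q)\,d^{\,l}e^{N-l}.$$
Since $\delta(N,N)=\sum_i2^i\binom Ni^2\le(1+\sqrt2)^{2N}\le6^N$, we obtain
$$S\le T\le(12d)^{n-1}. \tag{7}$$

Now let $p\ge2$ and put $\rho=n-p$. Then $N=\rho+q$ and $s_0=(pe+1)^\rho(pe\rho+2)^q$.

**Step 1: $\rho\le2$.** Put $m=N-l$. By (6), passing from $l$ to $l+1$ multiplies $\delta(N-l,q)(d/e)^l$ by at most
$$\frac{(e+1)m}{e(m+q)}\le1+\frac{m-q}{e(m+q)} .$$
This factor is at most $1$ when $m\le q$. For the remaining $\rho$ values of $m$, it is at most $1+1/(pe)$. Therefore
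$$T\le B_N\,\delta(N,q)\,e^N\Big(1+\frac1{pe}\Big)^\rho,\qquad\text{and so}\qquad\frac T{s_0}\le\frac{B_N\,\delta(N,q)}{p^N\rho^{\,q}} .$$
The first values are as follows.

| $(n,p)$ | $B_N\,\delta(N,q)$ | $p^N\rho^q$ |
|---|---|---|
| $(3,2)$ | $2\cdot5=10$ | $4$ |
| $(4,2)$ | $3\cdot7=21$ | $16$ |
| $(4,3)$ | $3\cdot25=75$ | $27$ |
| $(5,4)$ | $6\cdot129=774$ | $256$ |
| $(6,5)$ | $10\cdot681=6810$ | $3125$ |
| $(7,6)$ | $20\cdot3653=73060$ | $46656$ |
| $(5,3)$ | $6\cdot41=246$ | $324$ |
| $(6,4)$ | $10\cdot231=2310$ | $8192$ |
| $(7,5)$ | $20\cdot1289=25780$ | $250000$ |
| $(8,6)$ | $35\cdot7183=251405$ | $8957952$ |
| $(8,7)$ | $35\cdot19825=693875$ | $823543$ |

The first six rows give $S\le4s_0$ for the six exceptional pairs. The next four give $T\le s_0$ for $\rho=2$ and $3\le p\le6$. The last gives $T\le s_0$ for $\rho=1$ and $p=7$.

Let $\rho=1$ and $p\ge7$. By (6) and symmetry, passing from $p$ to $p+1$ multiplies $B_p\,\delta(p,p-1)$ by at most $2\cdot3\cdot3=18$. It multiplies $p^p$ by $(p+1)(1+1/p)^p\ge8\cdot\frac94=18$. So $T\le s_0$ for $\rho=1$ and all $p\ge7$.

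**Step 2: increasing $n$ when $p\ge3$.** Replace $n$ by $n+1$, keeping $p$ fixed. Since $N-l+1\ge\rho$, inequality (6) shows that $T$ is multiplied by at most $2e(1+2q/\rho)$.

Put $P=pe$ and $\theta=1+P/(P\rho+2)$. Then $s_0$ is multiplied by $(P+1)\theta^q$. Clearing denominators shows that
$$\theta\ge1+\frac1{\rho+1},\qquad (P+1)\theta\ge P\Big(1+\frac1\rho\Big).$$
By Bernoulli's inequality,
$$(P+1)\theta^q\ge P\Big(1+\frac1\rho\Big)\Big(1+\frac{q-1}{\rho+1}\Big)=pe\Big(1+\frac q\rho\Big).$$
So $T/s_0$ does not increase provided that $2(\rho+2q)\le p(\rho+q)$. This holds for $p\ge4$, and for $p=3$ when $\rho\ge2$. Together with Step 1, this proves $S\le s_0$ for all nonexceptional pairs with $p\ge3$.

**Step 3: $p=2$.** Here $\delta(m,1)=2m+1$. Suppose first that $N\ge5$. Using $(2e+1)^2\ge4ed$, we get
$$T\le B_N(2N+1)\,d^2e^{N-2},\qquad s_0\ge2^N(N-1)\,d^2e^{N-2}.$$
Since $B_N/2^N\le5/16$ and $(2N+1)/(N-1)\le11/4$, it follows that $T/s_0\le55/64$.

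For $N=4$ we use the exact formula
$$\beta(4,1;j,l)=d^{\,l}e^{4-l}\Big[(4-l)\binom4j+(5-l)\binom4{j-1}\Big].$$
It gives $S=\max\{46e^4,\ 36de^3,\ 26d^2e^2\}$. Each of these three numbers is less than
$$s_0=(2e+1)^3(6e+2)=48e^4+88e^3+60e^2+18e+2 .$$

Thus $S\le s_0$ in all nonexceptional cases, and Theorem B follows from Theorem A. ∎
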